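\documentclass{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Exact volume formulas for a spherical simplex]{Exact volume formulas for a spherical simplex of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We express the volume of an arbitrary spherical simplex, in every dimension, as an explicit finite sum of multiple polylogarithms on their principal branches, in terms of either dihedral angles or edge lengths. The formulas are equalities rather than congruences, and they extend to quadratic forms of any signature. We also remove the ambiguity modulo $2\pi^2$ from Murakami's dilogarithm formula for a tetrahedron.
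\end{abstract}
\maketitle

\section*{Introduction}
By selecting branches in the formula of \cite{MY}, Murakami \cite{Mu} expressed the volume of a spherical tetrahedron by dilogarithms, modulo $2\pi^2$. In higher dimensions there are a multivariable hypergeometric series with a restricted domain of convergence \cite{A, Ri} and integral formulas adapted to special shapes \cite{KS, S}. The closest result to ours is due to Rudenko \cite{Ru}. Building on work of Coxeter \cite{C}, which had also been developed by B\"ohm \cite{B}, he identified the framed Hodge--Tate structure of an odd-dimensional orthoscheme with a sum of alternating polylogarithms. Its real period gives the volume of a \emph{hyperbolic} orthoscheme, and a formula for hyperbolic simplices was deduced in \cite{RSVV}. The real period does not compute spherical volumes, and an identity of framed structures fixes ordinary periods only up to $\pi i$ times periods of lower weight. The continuation to other regions and signatures was raised as a problem in \cite{RSVV}, and an approach to it through hyperbolic geometry is discussed in \cite[Section 5]{DM}.

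Theorems \ref{thm:odd} and \ref{thm:even} below give the exact volume of every spherical simplex in every dimension. All branches are principal, no correction terms occur, and the arguments of our functions are rational in the cosines of the dihedral angles or of the edge lengths. Theorem \ref{thm:sign} shows that the same expression works in every signature. Theorem \ref{thm:tet} turns Murakami's congruence in terms of dihedral angles into an equality.

The description of orthoschemes by points on a line, the alternating polylogarithms and their arguments are taken from \cite{C, Ru}, and in dimension three our sum for an orthoscheme has the same three terms as Rudenko's. The dissection into orthoschemes is that of \cite{DD}, and its compatibility with adding a constant to the quadratic form was used in \cite{DM}. What is new is that the sum, with a closed rule for its coefficients, equals the volume as a function on the whole domain. We prove this without Hodge theory, by solving the Schl\"afli differential equality with an infinite product of matrices.

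\section{Volume formulas}
\subsection{The functions in the formulas}
For positive integers $k_1,\dots,k_p$ and $|x_j|<1$, put
\begin{equation}\label{eq:L}
L_{k_1,\dots,k_p}(x_1,\dots,x_p)=\sum_{0\le m_1<\dots<m_p}
\frac{x_1^{m_1}x_2^{m_2-m_1}\cdots x_p^{m_p-m_{p-1}}}{(2m_1+1)^{k_1}\cdots(2m_p+1)^{k_p}}.
\end{equation}
If $y_j^2=x_j/x_{j+1}$ with $x_{p+1}=1$, then $y_1\cdots y_p\,L$ is the part of the multiple polylogarithm $\Li_{k_1,\dots,k_p}(y_1,\dots,y_p)$ which is odd in every $y_j$. Termwise integration gives the iterated integral
\begin{equation}\label{eq:Lint}
L=\int_0^1\frac{dt}{1-x_1t^2}\Big(\frac{dt}{t}\Big)^{k_1-1}
\frac{x_2t\,dt}{1-x_2t^2}\Big(\frac{dt}{t}\Big)^{k_2-1}\cdots
\frac{x_pt\,dt}{1-x_pt^2}\Big(\frac{dt}{t}\Big)^{k_p-1},
\end{equation}
where the leftmost form is integrated first. Taken along the segment, it defines the \emph{principal branch}, which is holomorphic on $(\mathbb C\setminus[1,\infty))^p$. An argument on the cut is understood as a limit from the upper half-plane. Lemma \ref{lem:cut} shows that all the limits we use exist.

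Let $N=2n$ and $[N]=\{1,\dots,N\}$. Call $A=\{a_1<\dots<a_{2l}\}\subset[N]$ \emph{admissible} if $a_j\equiv j \pmod 2$ for all $j$. The empty set is admissible. For distinct nonzero numbers $z_1,\dots,z_N$, put $z_0=0$, $a_0=0$ and
$$
x(A)=\prod_{j=1}^{l}\frac{z_{a_{2j-1}}-z_{a_{2j}}}{z_{a_{2j-1}}-z_{a_{2j-2}}}.
$$
If $B\subset A$ are admissible, the elements of $B$ cut $A\setminus B$ into \emph{runs}, each of even length. A run is of \emph{even} or \emph{odd type} according to the parity of its least element. The \emph{value} of a run of length $2k$ is
$$
(-1)^k\ \text{ for even type},\qquad
\begin{cases}1&(k\le 1)\\ 0&(k\ge2)\end{cases}\ \text{ for odd type}.
$$
Let $\nu(A,B)$ be the product of the values of the runs, so that $\nu(A,A)=1$. Define
\begin{equation}\label{eq:F}
F_A(z)=\sum\ \prod_{j=1}^p\nu(A_{j-1},A_j)\cdot L_{k_1,\dots,k_p}\big(x(A_0),\dots,x(A_{p-1})\big),
\end{equation}
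where the sum is over all chains $A=A_0\supsetneq\dots\supsetneq A_p=\emptyset$ of admissible sets, $2k_j=|A_{j-1}\setminus A_j|$, and $F_\emptyset=1$. Put
$$
W(z)=\frac{F_{[N]}(z)}{2^{n-1}(n-1)!\;z_1(z_3-z_2)(z_5-z_4)\cdots(z_{N-1}-z_{N-2})}.
$$

Now let $Q$ be a real symmetric $N\times N$ matrix. For nonempty $J\subset[N]$, consider the linear system
\begin{equation}\label{eq:beta}
\sum_{j\in J}Q_{ij}\,\beta^J_j=z_J\quad(i\in J),\qquad \sum_{j\in J}\beta^J_j=1
\end{equation}
in the unknowns $\beta^J_j$ and $z_J$. For a permutation $\sigma$ of $[N]$, put
$$
J_k=\{\sigma(k),\dots,\sigma(N)\},\qquad z^\sigma=(z_{J_1},\dots,z_{J_N}),\qquad w_\sigma=\prod_{k=1}^N\beta^{J_k}_{\sigma(k)}.
$$
Call $Q$ \emph{regular} if every system \eqref{eq:beta} has a unique solution and the entries of $z^\sigma$ are distinct whenever $w_\sigma\ne0$. Every positive definite matrix is regular, by Lemma \ref{lem:dissect}. For regular $Q$, define
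$$
V(Q,s)=\sum_{\sigma:\ w_\sigma\neq0}w_\sigma\,W(z^\sigma+s),\qquad V(Q)=V(Q,0),
$$
where $z+s$ means $(z_1+s,\dots,z_N+s)$.

\subsection{Volume formulas in terms of dihedral angles and edge lengths}
For a simplex $T$, let $\theta_{ij}$ be the dihedral angle between the $i$-th and $j$-th facets, and let $l_{ij}$ be the distance between the $i$-th and $j$-th vertices. Let $G=(-\cos\theta_{ij})$ and $H=(\cos l_{ij})$, both with $1$ on the diagonal.

\begin{theorem}\label{thm:odd}
For every $n\ge1$ and every spherical simplex $T$ of dimension $2n-1$,
$$
\Vol(T)=\frac{V(G^{-1})}{\sqrt{\det G}}=\sqrt{\det H}\;V(H).
$$
\end{theorem}

For example, when $n=2$ and $x=x([4])$, we have
$$
F_{[4]}=L_{1,1}\Big(x,1-\frac{z_2}{z_1}\Big)-L_{1,1}\Big(x,1-\frac{z_4}{z_1}\Big)+L_{1,1}\Big(x,1-\frac{z_4}{z_3}\Big).
$$
If all angles are right, then $z^\sigma=(\frac14,\frac13,\frac12,1)$, $w_\sigma=\frac1{24}$ and $x=1$. From $L_{1,1}(1,-y^2)=-\frac12\arctan^2y$ we get $V=6\pi^2(-\frac1{36}+\frac19-\frac1{16})=\pi^2/8$, as expected.

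Even dimensions follow by the classical reduction of Schl\"afli and Poincar\'e. Let $G_I$ be the principal submatrix of $G$ indexed by $I$, and write $\tanh(t/2)=\sum_k\tau_kt^k/k!$.

\begin{theorem}\label{thm:even}
For every compact simplex $T$ of dimension $2n$ in the spherical or hyperbolic space of curvature $K=\pm1$,
$$
K^n\,\frac{\Vol(T)}{\Vol(\mathbb S^{2n})}=\tau_{2n+1}+\sum_{k=1}^n\frac{(k-1)!}{2\pi^k}\,\tau_{2n+1-2k}
\sum_{|I|=2k}\frac{V(G_I^{-1})}{\sqrt{\det G_I}}.
$$
\end{theorem}

\subsection{Volume formula in an arbitrary signature}
Write $Q[\alpha]=\sum Q_{ij}\alpha_i\alpha_j$. Let $\Delta=\{\alpha\in\mathbb R^N\mid\alpha_j\ge0,\ \sum\alpha_j=1\}$, with the measure $d\alpha=d\alpha_1\cdots d\alpha_{N-1}$.

\begin{theorem}\label{thm:sign}
For every regular $2n\times2n$ matrix $Q$ and every $s\in\mathbb C\setminus\mathbb R$,
\begin{equation}\label{eq:main}
\int_\Delta\frac{d\alpha}{(Q[\alpha]+s)^n}=V(Q,s).
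\end{equation}
If all $z_J$ are positive and $Q[\alpha]>0$ on $\Delta$, this also holds for $s=0$. In particular, the compact hyperbolic simplex with vertices $p_1,\dots,p_{2n}$ in the Klein model has volume $\sqrt{|\det Q|}\,V(Q)$, where $Q_{ij}=1-p_i\cdot p_j$.
\end{theorem}

Up to a constant factor, the limit of \eqref{eq:main} as $s\to-i0$ is the one-loop integral of \cite{RSVV}, without the restriction to Euclidean kinematics. A matrix which is not regular can be treated by continuity of the integral. Indeed, $Q+\varepsilon\,\mathrm{Id}$ is regular for large $\varepsilon$, and hence for all but finitely many $\varepsilon$, since the data in \eqref{eq:beta} are rational in $\varepsilon$.

\subsection{Volume formula for a tetrahedron}
Let $T$ be a spherical tetrahedron with dihedral angles $\theta_1,\dots,\theta_6$, where the edges $1,2,3$ share a vertex and the edge $j+3$ is opposite to the edge $j$. The vertex stars, triangles and quadrilaterals of $T$ are the sets of edges in
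$$
\mathcal V=\{123,156,246,345\},\quad \mathcal T=\{126,135,234,456\},\quad \mathcal Q=\{1245,1346,2356\}.
$$
Put $a_I=\prod_{j\in I}e^{i\theta_j}$, $t_I=\prod_{j\in I}\tan(\theta_j/2)$ and $\Theta=\sum_j\theta_j$. The quantities of \cite{Mu} can be written as
\begin{gather*}
q_1=4\sum_{j=1}^3\sin\theta_j\sin\theta_{j+3},\qquad
q_2=e^{-i\Theta}\Big(1+\sum_{I\in\mathcal V\cup\mathcal Q}a_I\Big),\qquad
\zeta=\frac{4\sqrt{\det G}-q_1}{2q_2},\\
\Lambda=\frac12\Big(\Li_2(\zeta)+\sum_{I\in\mathcal Q}\Li_2(\zeta/a_I)-\sum_{I\in\mathcal V}\Li_2(-\zeta/a_I)-\sum_{j=1}^3\theta_j\theta_{j+3}\Big).
\end{gather*}

\begin{theorem}\label{thm:tet}
For every spherical tetrahedron $T$ we have $|\zeta|<1$ and
$$
\Vol(T)=-\Real\Lambda-\pi\arctan\frac{1+\sum_{I\in\mathcal Q}t_I}{\sum_{I\in\mathcal T}t_I}.
$$
\end{theorem}

\begin{remark}
The functions in Theorem \ref{thm:odd} have weight $k_1+\dots+k_p=n$ and depth $p\le n$. Classical polylogarithms no longer suffice in dimension seven \cite[Section 1.3]{Ru}. On the other hand, the depth can be lowered to $\lfloor n/2\rfloor$ modulo products for $n\geq 2$ \cite[Theorem 1.1]{Ru}. We have not determined the branches in that reduction, and our formula is not of minimal depth.
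\end{remark}

\section{Proof of the formulas}
\subsection{Gram matrices and orthoschemes}
If a basis of $\mathbb R^N$ with Gram matrix $Q$ generates the cone over a spherical simplex $T$, radial projection gives
\begin{equation}\label{eq:radial}
\Vol(T)=\sqrt{\det Q}\int_\Delta Q[\alpha]^{-n}\,d\alpha.
\end{equation}
We first reduce the problem to the integral
$$
U(z)=\int_\Delta\Big(\sum_{a,b}z_{\min(a,b)}\,\alpha_a\alpha_b\Big)^{-n}d\alpha.
$$

\begin{lemma}\label{lem:dissect}
If $Q$ is definite on the hyperplane $\sum\alpha_j=0$, then $Q$ is regular. For regular $Q$ and $s\notin\mathbb R$,
$$
\int_\Delta(Q[\alpha]+s)^{-n}\,d\alpha=\sum_\sigma w_\sigma\,U(z^\sigma+s).
$$
\end{lemma}
\begin{proof}
Extend $\beta^J$ by zeros to a vector of $\mathbb R^N$. By \eqref{eq:beta},
\begin{equation}\label{eq:min}
{}^t\beta^{J_a}\,Q\,\beta^{J_b}=z_{J_a}\qquad(a\le b).
\end{equation}
Suppose that $Q$ is definite on the hyperplane. A solution of the homogeneous system associated with \eqref{eq:beta} has $\sum\beta_j=0$ and $Q[\beta]=0$, so it is zero. Hence \eqref{eq:beta} is uniquely solvable. The matrix with columns $\beta^{J_k}$ is triangular up to the order of its rows, with determinant $\pm w_\sigma$. If $w_\sigma\ne0$, its columns are distinct, and $z_{J_b}-z_{J_a}=Q[\beta^{J_b}-\beta^{J_a}]\ne0$ for $a<b$. Thus $Q$ is regular.

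For the integral we use signed stellar subdivision. If a point has barycentric coordinates $\beta_j$ with respect to a simplex, the mean of a continuous function over the simplex is $\sum\beta_j\mu_j$, where $\mu_j$ is its mean over the simplex whose $j$-th vertex is replaced by that point. Apply this to $\Delta$ and $\beta^{J_1}$. In the term where the vertex $\sigma(1)$ was replaced, apply it to $\beta^{J_2}$, and so on, discarding terms with coefficient zero. We obtain the simplices with vertices $\beta^{J_1},\dots,\beta^{J_N}$ with coefficients $w_\sigma$, and \eqref{eq:min} completes the proof.
\end{proof}

Until the end of Subsection \ref{sub:matrices}, assume $0<z_1<\dots<z_N$. Put $z_{ab}=z_b-z_a$ for $0\le a<b\le N$, and $z_{a,N+1}=1$. For $0\le a<b<c<d\le N+1$, put
$$
C_{abcd}=\frac{z_{ab}z_{cd}}{z_{ac}z_{bd}},\qquad S_{abcd}=\frac{z_{bc}z_{ad}}{z_{ac}z_{bd}}=1-C_{abcd}.
$$
Let $e_1,\dots,e_N$ be orthonormal and $h_j=\sqrt{z_{j-1,j}}$. The vectors $h_1e_1+\dots+h_ae_a$ have Gram matrix $(z_{\min(a,b)})$ and span a spherical orthoscheme $O$. The dual basis consists of the vectors $e_a/h_a-e_{a+1}/h_{a+1}$, where the second term is omitted for $a=N$, and the dihedral angles can be read off from it. The face $O_A$ with vertex set $A$ has a Gram matrix of the same form. Hence the facets of $O_A$ opposite to $b<c$ are orthogonal unless $b,c$ are consecutive in $A$. In that case their angle $\theta$ is acute, and
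\begin{equation}\label{eq:angle}
\cos^2\theta=C_{abcd},\qquad \sin^2\theta=S_{abcd},
\end{equation}
where $a,b,c,d$ are consecutive in $A\cup\{0,N+1\}$. We denote this angle by $\theta(A,B)$, where $B=A\setminus\{b,c\}$. For admissible $A$, these $B$ are exactly the admissible subsets with $|A\setminus B|=2$.

The Schl\"afli differential equality \cite{Mi} for a spherical simplex of dimension $D\ge2$ is $d\Vol=\frac1{D-1}\sum\Vol(E)\,d\theta_E$, where $E$ runs over the faces of codimension two. Put $v(\emptyset)=1$ and $v(A)=2^{l-1}(l-1)!\,\Vol(O_A)$ for $|A|=2l>0$. Then
\begin{equation}\label{eq:schlafli}
dv(A)=\sum_{|A\setminus B|=2}v(B)\,d\theta(A,B),
\end{equation}
where $A$ and $B$ are admissible. This also holds for $l=1$, because then $v(A)=\theta(A,\emptyset)$.

\subsection{Some matrices and their properties}\label{sub:matrices}
The matrices below are indexed by admissible sets, and their $(A,B)$ entries vanish unless $B\subset A$. In particular we regard $\nu$ as such a matrix. Put
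$$
\lambda(A)=|x(A)|^{1/2},\qquad r(A,B)=\lambda(A)/\lambda(B).
$$
Let $A\setminus B=\{b<c\}$ and $\theta=\theta(A,B)$. By \eqref{eq:angle}, $r(A,B)$ is $\tan\theta$ for odd $b$ and $\cot\theta$ for even $b$. Define matrices $\eta,\eta'$ of one-forms by
$$
\big(\eta(A,B),\,\eta'(A,B)\big)=
\begin{cases}
(d\log\sin\theta,\ -d\log\cos\theta)&\text{if $b$ is odd},\\
(-d\log\cos\theta,\ d\log\sin\theta)&\text{if $b$ is even},
\end{cases}
$$
and let the entries with $|A\setminus B|\ne2$ be zero. In both cases the entries satisfy
\begin{equation}\label{eq:eta}
r\,\eta=d\theta,\qquad r^2\eta=\eta'.
\end{equation}
The following identity is the reason for the choice of $\nu$.

\begin{lemma}\label{lem:key}
For admissible sets $B\subset A$,
$$
\nu(A,B)\,d\log r(A,B)=(\eta\nu+\nu\eta')(A,B).
$$
\end{lemma}
\begin{proof}
Both $\nu(A,B)$ and $r(A,B)$ are products over the runs of $A\setminus B$, and each factor depends only on the run and its two neighbors in $B\cup\{0,N+1\}$. Each term on the right selects two elements of a single run. Its angle depends only on that run and its neighbors, and the other runs contribute their values. It therefore suffices to treat one run, of length $2k$. For $k=1$ both sides equal $d\log\tan\theta$, so let $k\ge2$.

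Keeping its type in mind, relabel the run as $1,\dots,2k$ and its neighbors as $0$ and $f=2k+1$. A term of $\eta\nu$ deletes a pair $j,j+1$ from $A$. Its angle belongs to $(j-1,j,j+1,j+2)$, and it leaves a run of length $2k-2$ of the same type. A term of $\nu\eta'$ adds to $B$ a pair $b<c$, with $b$ odd and $c$ even in the new labels. Its angle belongs to $(0,b,c,f)$, and it leaves runs of lengths $b-1$, $c-b-1$ and $2k-c$. The outer two have the original type, and the middle one has the opposite type.

\emph{Odd type, $k=2$.} The left side is zero. Twice the right side is $d\log$ of
$$
\frac{S_{0123}S_{2345}}{C_{1234}}\cdot\frac{C_{0145}}{C_{0125}C_{0345}}
=\frac{z_{03}z_{25}}{z_{02}z_{35}}\cdot\frac{z_{02}z_{35}}{z_{03}z_{25}}=1.
$$

\emph{Odd type, $k\ge3$.} The left side and all terms of $\eta\nu$ vanish. What remains is
$$
-\frac12\sum_{b\in\{1,3\}}\ \sum_{c\in\{2k-2,2k\}}(-1)^{(c-b-1)/2}\,d\log C_{0bcf}.
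$$
This is zero, since $C_{0bcf}=(z_{0b}/z_{bf})(z_{cf}/z_{0c})$ is a function of $b$ times a function of $c$.

\emph{Even type.} In $\nu\eta'$ only $c=b+1$ and $c=b+3$ contribute, with coefficients $(-1)^{k-1}$ and $(-1)^{k-2}$. So the right side is $\frac12(-1)^{k-1}d\log(\Pi_1\Pi_2)$, where, with $Z=z_{14}z_{36}\cdots z_{2k-3,2k}$,
\begin{align*}
\Pi_1&=\frac{\prod_{j=2,4,\dots,2k-2}S_{j-1,j,j+1,j+2}}{\prod_{j=1,3,\dots,2k-1}C_{j-1,j,j+1,j+2}}
=\frac{z_{02}\,z_{2k-1,f}\,Z}{z_{01}z_{23}\cdots z_{2k,f}},\\
\Pi_2&=\frac{\prod_{b=1,3,\dots,2k-1}S_{0,b,b+1,f}}{\prod_{b=1,3,\dots,2k-3}S_{0,b,b+3,f}}
=\frac{z_{0f}\,z_{12}z_{34}\cdots z_{2k-1,2k}}{z_{02}\,z_{2k-1,f}\,Z}.
\end{align*}
By the definition of $x$ we have $\Pi_1\Pi_2=r(A,B)^{-2}$. Hence the right side is $(-1)^k\,d\log r(A,B)$, as required.
\end{proof}

For $m\ge0$ and $|A\setminus B|=2k$, put
\begin{align*}
g_m(A,B)&=\frac{(-1)^{km}\,r(A,B)^{2m+1}}{(2m+1)^k}\,\nu(A,B),\\
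\Omega_m(A,B)&=(-1)^m\,r(A,B)^{2m+1}\,\eta(A,B).
\end{align*}
By \eqref{eq:eta}, the system \eqref{eq:schlafli} reads $dv=\Omega_0v$.

\begin{lemma}\label{lem:lax}
We have $dg_m=\Omega_m\,g_m-g_m\,\Omega_{m+1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:eta}, the entries of $-\Omega_{m+1}$ are $(-1)^mr^{2m+1}\eta'$. Since $r(A,A')\,r(A',B)=r(A,B)$, the $(A,B)$ entry of the assertion is Lemma \ref{lem:key} multiplied by the factor $(-1)^{km}r(A,B)^{2m+1}(2m+1)^{1-k}$.
\end{proof}

If $z$ is replaced by $z+s$, then for $A\neq\emptyset$ we have
\begin{equation}\label{eq:shift}
x(A)=\frac{\kappa(A)}{z_{\min A}+s},
\end{equation}
where $\kappa(A)$ is independent of $s$. Up to sign it is a Laurent monomial in the differences $z_b-z_a$ with $1\le a<b\le N$.

\begin{prop}\label{prop:small}
For all sufficiently large real $s$, we have $U(z+s)=W(z+s)$.
\end{prop}
\begin{proof}
Evaluate all quantities at $z+s$, and let $d$ be the differential in $s$. Choose $s_0>0$ so that $|x(A)|\le\frac12$ for $s\ge s_0$ and all $A\ne\emptyset$. Put $P_M=g_0g_1\cdots g_{M-1}$. By Lemma \ref{lem:lax} the derivative telescopes:
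\begin{equation}\label{eq:tele}
dP_M=\Omega_0P_M-P_M\Omega_M.
\end{equation}
The diagonal entries of $g_m$ are $1$, and $(-1)^kr(A,B)^2=x(A)/x(B)$. Hence
$$
P_M(A,B)=r(A,B)\sum_{A=A_0\supsetneq\dots\supsetneq A_p=B}\ \sum_{0\le m_1<\dots<m_p<M}\ \prod_{j=1}^p
\frac{\nu(A_{j-1},A_j)}{(2m_j+1)^{k_j}}\Big(\frac{x(A_{j-1})}{x(A_j)}\Big)^{m_j}.
$$
Comparing with \eqref{eq:L} and \eqref{eq:F}, we see that $P_M(A,\emptyset)$ converges uniformly to $u(A)=\lambda(A)F_A$. Next,
$$
(P_M\Omega_M)(A,\emptyset)=\sum_{|B|=2}P_M(A,B)\,\lambda(B)\,x(B)^M\,\eta(B,\emptyset).
$$
This is a sum of $O(M^n)$ terms, each of which is a locally bounded form times
$$
x(A_0)^{m_1}x(A_1)^{m_2-m_1}\cdots x(B)^{M-m_p},
$$
and this monomial has absolute value at most $2^{-M}$. So the sum tends to zero locally uniformly, and \eqref{eq:tele} gives $du=\Omega_0u$.

Thus $u$ and $v$ solve the same triangular system, and $u(\emptyset)=v(\emptyset)=1$. Let $A\ne\emptyset$ and $s\to\infty$. Then $u(A)\to0$ because $\lambda(A)\to0$, and $v(A)\to0$ because the diameter of $O$ tends to zero. Induction on $|A|$ gives $u=v$. Finally, the Gram determinant of $O$ is $\prod_{j=1}^N z_{j-1,j}$, and its square root is $\lambda([N])\prod_{j=1}^nz_{2j-2,2j-1}$. By \eqref{eq:radial}, the equality $v([N])=u([N])$ is the assertion.
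\end{proof}

\subsection{Proof of the formula in an arbitrary signature}
\begin{prop}\label{prop:all}
For all distinct real numbers $z_1,\dots,z_N$, in any order, and all $s\notin\mathbb R$, we have $U(z+s)=W(z+s)$.
\end{prop}
\begin{proof}
In \eqref{eq:shift} the number $\kappa(A)$ is real and nonzero, so $x(A)$ is not real when $s$ is not real. Hence no argument of $L$ meets the cut, and $W(z+s)$ is holomorphic in both half-planes. The same is true of $U(z+s)$. For large $|s|$ both functions are given by convergent series in $1/s$, whose coefficients are polynomials in the $z_a$ and the $(z_b-z_a)^{-1}$. By Proposition \ref{prop:small}, corresponding coefficients agree on the open set $0<z_1<\dots<z_N$, so they agree identically. The identity theorem in each half-plane completes the proof.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\mathcal D=\{x\in\mathbb C\mid\Imag x\ge0\text{ or }\Real x<0\}$. The principal branch of $L$ extends continuously to $\{x\in\mathcal D^p\mid x_p\ne1\}$.
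\end{lemma}
\begin{proof}
Let $\gamma$ be the broken line through $0$, $(2+i)/4$ and $1$. If $t$ is a non-real point of the triangle with these vertices, then $0<\arg t^2<\pi/2$, and so $xt^2\ne1$ for $x\in\mathcal D$. For arguments in $\mathcal D\setminus[1,\infty)$ we may therefore take \eqref{eq:Lint} along $\gamma$.

For $x$ near a point of $\mathcal D\setminus\{1\}$, the function $1-xt^2$ is uniformly bounded away from zero on $\gamma$. For $x\in\mathcal D$ and $t\in\gamma$ both near $1$, we have $|1-xt^2|\ge|x|\Imag(t^2)\ge c\,|1-t|$ with a constant $c>0$. By induction, the result of the first $j$ integrations is $O\big(|t|\,(1+|\log|1-t||)^j\big)$, locally uniformly on $\mathcal D^p$. Since $x_p\ne1$, the last form is bounded near $t=1$. Dominated convergence shows that the integral along $\gamma$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Lemma \ref{lem:dissect} and Proposition \ref{prop:all} give \eqref{eq:main}. Suppose that all $z_J$ are positive, and put $s=-i\delta$ with $\delta\ge0$. By \eqref{eq:shift}, $x(A)$ lies in $\mathcal D$ for either sign of $\kappa(A)$. In a nonzero term of \eqref{eq:F} the set $A_{p-1}$ is a single run of odd type, so it has two elements $b<c$. At $s=0$ the last argument is then $1-z_c/z_b\ne1$. By Lemma \ref{lem:cut}, $V(Q,-i\delta)\to V(Q)$ as $\delta\to0$. The integral is continuous at $s=0$ if $Q[\alpha]>0$ on $\Delta$.

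For $Q_{ij}=1-p_i\cdot p_j$, the form is negative definite on $\sum\alpha_j=0$, so $Q$ is regular. It is positive on $\Delta$, and $z_J$ is positive because it is the maximum of $1-|y|^2$ on the affine hull of the $p_j$ with $j\in J$. The hyperbolic volume element is $(1-|y|^2)^{-n}dy$, and the map $y=\sum\alpha_jp_j$ has Jacobian $\sqrt{|\det Q|}$. This proves the last assertion.
\end{proof}

\subsection{Proof of the formulas in terms of dihedral angles and edge lengths}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
The cone over $T$ is generated by the vertices of $T$, whose Gram matrix is $H$. It is also generated by the basis dual to the inward unit normals, whose Gram matrix is $G^{-1}$. Let $Q$ be either matrix. It is positive definite, hence regular, and $z_J=Q[\beta^J]>0$. Now apply \eqref{eq:radial} and Theorem \ref{thm:sign} with $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
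For $I\subsetneq[2n+1]$, let $\omega_I$ be the fraction of $\mathbb S^{|I|-1}$ occupied by the simplex with angle Gram matrix $G_I$, and let $\omega_\emptyset=1$. Put $\omega_{[2n+1]}=K^n\Vol(T)/\Vol(\mathbb S^{2n})$. Then for every $J$,
$$
\omega_J=\sum_{I\subset J}(-1)^{|I|}\omega_I.
$$
For a spherical simplex this is inclusion--exclusion applied to its antipodal image. For $K=-1$ and $J=[2n+1]$ it is Poincar\'e's formula \cite[Chapter 7]{AVS}. In the commutative algebra with generators $\xi_j$ and relations $\xi_j^2=0$, let $\omega_+$ and $\omega_-$ be the even and odd parts of $\sum_I\omega_I\prod_{j\in I}\xi_j$, and let $\xi=\sum\xi_j$. The relations say that $\omega_++\omega_-=e^\xi(\omega_+-\omega_-)$, that is, $\omega_-=\tanh(\xi/2)\,\omega_+$. The top coefficient gives
$$
\omega_{[2n+1]}=\sum_{|I|\text{ even}}\tau_{2n+1-|I|}\,\omega_I.
$$
It remains to use Theorem \ref{thm:odd} and $\Vol(\mathbb S^{2k-1})=2\pi^k/(k-1)!$.
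\end{proof}

\subsection{Proof of the formula for a tetrahedron}
By \cite[Theorem 1.1 and (2.1)]{Mu}, we have $q_1^2-4|q_2|^2=16\det G$ and
\begin{equation}\label{eq:murakami}
\Vol(T)\equiv-\Real\Lambda+\pi\Big(\arg(-q_2)+\frac\Theta2\Big)-\frac32\pi^2\pmod{2\pi^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tet}]
Attach a sign to each vertex of $T$, and let $\epsilon_j$ be the product of the signs at the ends of the edge $j$. The set of edges with $\epsilon_j=-1$ is empty or belongs to $\mathcal V\cup\mathcal Q$, and each of these sets arises twice. Summing over the sixteen choices of signs, we get
$$
q_2\,e^{i\Theta/2}=\frac12\sum\ \prod_{j=1}^6\Big(\cos\frac{\theta_j}2-i\epsilon_j\sin\frac{\theta_j}2\Big).
$$
When the product is expanded, a set of sine factors survives only if its edges have even degree at every vertex, that is, if it is empty or belongs to $\mathcal T\cup\mathcal Q$. Hence
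$$
q_2\,e^{i\Theta/2}=8\,(X+iY)\prod_{j=1}^6\cos\frac{\theta_j}2,\qquad X=1+\sum_{I\in\mathcal Q}t_I,\quad Y=\sum_{I\in\mathcal T}t_I.
$$
Both $X$ and $Y$ are positive. Therefore $q_2\ne0$, and $\arg(-q_2)+\Theta/2\equiv\frac32\pi-\arctan(X/Y)$ modulo $2\pi$. By \eqref{eq:murakami}, the asserted formula holds modulo $2\pi^2$.

Since $q_1>0$, we have $|\zeta|^2=(q_1-4\sqrt{\det G})/(q_1+4\sqrt{\det G})<1$. So both sides of the formula are continuous on the convex set of positive definite matrices $G$ with unit diagonal, and their difference is constant. When all angles are right, $\zeta=(1+i)/2$ and $-\zeta/a_I=\bar\zeta$ for $I\in\mathcal V$. Then $\Real\Lambda=-3\pi^2/8$ and $X=Y=4$, so both sides equal $\pi^2/8$.
\end{proof}

\end{document}
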